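\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\S{\mathbb S}\def\P{\mathbb P}
\def\Lin{\mathcal L}\def\Proj{\mathcal P}\def\Adm{\mathcal X}
\def\fa{\mathfrak a}\def\fe{\mathfrak e}\def\fg{\mathfrak g}
\def\fh{\mathfrak h}\def\fl{\mathfrak l}\def\fm{\mathfrak m}
\def\fn{\mathfrak n}\def\fs{\mathfrak s}\def\ft{\mathfrak t}
\def\fu{\mathfrak u}\def\fx{\mathfrak x}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
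\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\def\gen#1{\langle#1\rangle}
\def\genp#1{\langle#1\rangle^+}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\def\gauge#1{[\![#1]\!]}

\begin{document}

\title[Boundaries of Lie groups and polycyclic groups]
{Linear and projective boundary of\\ Lie groups and polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"on, Lehnert, Seifter and Teufl showed that the linear boundary of a
nilpotent group is homeomorphic to a disjoint union of spheres, and its
projective boundary to a disjoint union of projective spaces. We determine both
boundaries, up to bi-Lipschitz equivalence, for every connected Lie group and
every virtually polycyclic group.

For nilpotent groups this gives a sharp formula for the angle metric. It shows
that the bi-Lipschitz type of the boundary does not determine the order of the
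ranks of the descending central series, which answers a question of the same
authors. We also prove that the boundaries of our groups are compact exactly in
the case of polynomial growth, and that quasi-isometric polycyclic groups can
have non-homeomorphic boundaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical boundaries, such as the space of ends or the boundary at infinity of
a CAT(0) space, consist of classes of rays. In a group one may use cyclic
subsemigroups instead, and then distorted directions become visible as well.
Kr\"on, Lehnert, Seifter and Teufl \cite{KLST} turned this idea into a boundary
in the following way.

Let $G$ be a compactly generated, locally compact group with word metric $d$.
For unbounded $R,R'\subseteq G$ let $s^+(R,R')$ be the infimum of those
$\alpha\ge0$ for which there is an $a\ge0$ such that every $y\in R'$ satisfies
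\[ d(x,y)\le\alpha\,d(1,x)+a\quad\text{for some }x\in R. \]
Put $s(R,R')=\max\{s^+(R,R'),s^+(R',R)\}\in[0,1]$. After sets at distance zero
are identified, $t=\sqrt s$ is a complete metric, the \emph{angle metric}. The
\emph{linear boundary} $\Lin G$ is the closure of the set of classes of
unbounded semigroups $\genp g=\{g^m:m\ge0\}$. The \emph{projective boundary}
$\Proj G$ is obtained in the same way from the groups $\gen g$.

The main theorem of \cite{KLST} (Theorem~6.1 there) concerns nilpotent groups
which are connected Lie groups or finitely generated. It states that $\Lin G$
is homeomorphic to $\S^{\nu(1)-1}\uplus\dots\uplus\S^{\nu(c)-1}$, where the
$\nu(i)$ are the ranks of the quotients of the descending central series, and
that $\Proj G$ is homeomorphic to the corresponding union of projective spaces.
The metric is determined there up to bi-H\"older equivalence. Kr\"on, Lehnert
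and Stein \cite{KLS} later estimated the distances between particular boundary
points, mainly in HNN-extensions. We know of no previous extension of the
theorem to non-nilpotent Lie groups or to polycyclic groups in general.

Our main result (Theorem~\ref{thm:main}) removes nilpotency and determines the
metric up to a bounded factor. For every connected Lie group and every
virtually polycyclic group,
\begin{align*}
\Lin G&=\Lin_1\uplus\S^{\nu(2)-1}\uplus\dots\uplus\S^{\nu(c)-1}\uplus\Lin_\infty,\\
\Proj G&=\Proj_1\uplus\P^{\nu(2)-1}\uplus\dots\uplus\P^{\nu(c)-1}\uplus\Proj_\infty.
\end{align*}
The pieces correspond to elements for which $d(1,g^m)$ grows like
$m,m^{1/2},\dots,m^{1/c}$ and $\log m$, and the $\nu(i)$ now belong to a
nilpotent group attached to $G$. The piece $\Lin_\infty$ is a uniformly
discrete set of rays of nilpotent matrices. The piece $\Lin_1$ is an explicit
subset of the join of a sphere with a building-like space. On the $i$-th sphere
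the function $s$ is comparable to
\begin{equation}\label{eq:rho}
\rho_i(v,w)=\max_{k\ge1}\,\norm{(\ad v)^{k-1}(w-v)}^{1/(ik)},
\end{equation}
with brackets taken in the associated graded Lie algebra.

We draw three consequences. First, the question is raised after Theorem~6.1 of
\cite{KLST} whether the angle metric of a nilpotent group determines the order
of the numbers $\nu(i)$. A group determines this metric up to bi-Lipschitz
equivalence, and in this sense the answer is negative already in class two
(Theorem~\ref{thm:order}). Second, the boundaries above are compact if and only
if $G$ has polynomial growth (Corollary~\ref{cor:compact}). Third, they are not
preserved by quasi-isometries between different groups (Theorem~\ref{thm:qi}).
So the quasi-isometry invariance mentioned in \cite{KLST,KLS} has to be read as
independence of the generating set, which is what \cite[Lemma~5.3]{KLST}
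states.

Several ingredients have earlier sources. Our estimate of word length adapts the
theory of the exponential radical of Guivarc'h \cite{Gui80}, Osin \cite{Osin}
and Cornulier \cite{Cor}. The building-like space is, for real algebraic
groups, the edifice of Bate, Martin and R\"ohrle \cite{BMR}, who also proved
its completeness. The counting argument in Proposition~\ref{prop:dist} follows
\cite[Theorem~1.4]{KLS}.

The sections have the following contents.
\begin{itemize}
\item Section~\ref{sec:linear} introduces the algebraic data which parametrize
the boundaries.
\item Section~\ref{sec:dist} computes $s$ for one-parameter (semi)groups.
\item Section~\ref{sec:main} contains the main theorem and its proof.
\item Sections~\ref{sec:nil} and~\ref{sec:qi} contain the three consequences.
\item Appendix~\ref{app:word} proves the estimate of word length, and
Appendix~\ref{app:reduce} reduces the general case to matrix groups.
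\end{itemize}

\section{Linear groups and their directions}\label{sec:linear}

We use three general facts from \cite{KLST}. The metric $t$ is complete on the
classes of unbounded subsets of any metric space (Theorem~2.9). A
quasi-isometric embedding changes $s$ by a bounded factor (Lemma~3.2, applied
to its image). Passing to a closed subgroup of finite index, or to a quotient
by a compact normal subgroup, preserves both boundaries up to bi-Lipschitz
equivalence (Lemma~5.6).

The constants in $\lesssim$ and $\asymp$ depend only on the group and on fixed
choices such as norms. Those in $O(\cdot)$ and $o(\cdot)$ may also depend on
the elements under consideration. Word length in $G$ is written
$\abs{\,\cdot\,}_G$, and Lie algebras are denoted by gothic letters.

\begin{definition}
Let $G\le\GL_n(\R)$ be closed, let $\mathbf H$ be its Zariski closure, and let
$H$ be the identity component of the Lie group $\mathbf H(\R)$. We call $G$
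\emph{standard} in either of the following cases.
\begin{itemize}
\item \emph{Lie case:} $G$ is connected.
\item \emph{Discrete case:} $\mathbf H$ is Zariski connected and solvable, and
\[ [H,H]\cap\GL_n(\Z)\subseteq G\subseteq H\cap\GL_n(\Z). \]
\end{itemize}
\end{definition}

Let $G$ be standard. We use the basic structure theory of algebraic groups, see
\cite{Borel,Mostow,Rag}. In the Lie case $[H,H]=[G,G]$. In the discrete case
$\mathbf H$ is defined over $\Q$ and $[H,H]$ is a unipotent $\Q$-group. The
integer points of a unipotent $\Q$-group are cocompact in its real points. So
in both cases $G\cap[H,H]$ is cocompact in $[H,H]$.

A matrix is \emph{hyperbolic} if it is diagonalizable over $\R$. Every $g\in H$
has a unique Jordan decomposition
\[ g=g_e\exp(X_g+Y_g), \]
where $\gen{g_e}$ is relatively compact, $X_g\in\fh$ is hyperbolic,
$Y_g\in\fh$ is nilpotent, and all three commute.

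Write $H=U\rtimes L$, with $U$ the unipotent radical and $L$ a reductive Levi
factor, defined over $\Q$ in the discrete case. Then $L=SK\times A$ with
commuting connected factors: $S$ is semisimple without compact factors, $K$ is
compact, and $A=\exp\fa$ is central with $\fa$ consisting of hyperbolic
matrices. Every hyperbolic element of $\fh$ is conjugate into $\fs+\fa$, and
every nilpotent element lies in $\fu+\fs$. The span of the hyperbolic elements
is therefore the ideal
\[ \fe=\fu_e\oplus\fs\oplus\fa, \]
where $\fu_e$ is the ideal of $\fh$ generated by $[\fs+\fa,\fu]$. Let
$E=U_eSA$ be the corresponding closed normal subgroup. The simply connected
nilpotent group $N=U/U_e$ is cocompact in $H/E$. For nilpotent $Y\in\fh$ the
class $\bar Y=Y+\fe$ lies in $\fn$.

Let $\fn=\fn_1\supseteq\fn_2\supseteq\cdots$ be the descending central series,
let $c\ge1$ be minimal with $\fn_{c+1}=0$, and put
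\[ V_i=\fn_i/\fn_{i+1},\qquad \nu(i)=\dim V_i,\qquad
\gr\fn=V_1\oplus\dots\oplus V_c. \]
The groups $U$, $S$ and $A$ act trivially on $V_1$, so $H$ acts through $K$.
We fix Euclidean norms on the $V_i$, the one on $V_1$ being $H$-invariant.

Finally, let
\[ \pi\colon H\to W=H/[H,H]K\cong\fa\oplus\fu/[\fh,\fu] \]
be the projection onto the largest vector group quotient of $H$. We also write
$\pi$ for its differential $\fh\to W$ and for the induced map $V_1\to W$. For
$v\in V_1$ let $G_v$ be the stabilizer of $v$ in $G$, and let $W_v$ be the
linear span of $\pi(G_v)$. The objects $\fe$, $V_i$, $\pi$ and $W_v$ do not
depend on the choice of $L$.

\begin{definition}\label{def:sigma}
Let $\Adm$ be the set of hyperbolic elements of $\fh$; in the discrete case we
admit only those which lie in the Lie algebra of a $\Q$-torus of $\mathbf H$.
Let $r(X)$ denote the spectral radius. Define
\begin{align*}
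\Sigma_1&=\{(X,v)\in\Adm\times V_1:\ r(X)+\norm v=1,\ \pi(X)+\pi(v)\in W_v\},\\
\Sigma_i&=\{(0,v):\ v\in V_i,\ \norm v=1\}\qquad(2\le i\le c),\\
\Sigma_\infty&=\{Y\in\fe:\ Y\text{ nilpotent},\ \norm Y=1\}.
\end{align*}
In the discrete case we require in addition that the elements of
$\Sigma_\infty$ be real multiples of rational matrices.
\end{definition}

By the conjugacy theorems for tori there are an abelian subspace $\ft_0$ of
hyperbolic elements and a set $J\subseteq H$ with
\begin{equation}\label{eq:conj}
\Adm=\bigcup_{x\in J}\Ad(x)\ft_0 .
\end{equation}
In the Lie case $\ft_0$ belongs to a maximal $\R$-split torus and $J=H$. In the
discrete case $\ft_0=\fa$ and $J$ is the group of rational points of $U$.

For hyperbolic $X$ and $0\ne\xi\in\R^n$ consider the Lyapunov exponent
\[ \chi_X(\xi)=\lim_{\tau\to\infty}\tau^{-1}\log\norm{e^{-\tau X}\xi}. \]
It is minus the least eigenvalue of $X$ occurring in $\xi$. Thus $\chi_X$
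records the filtration of $\R^n$ defined by $X$, its values are the eigenvalues
of $-X$, and $\norm{\chi_X}_\infty=r(X)$. The pair $(\chi_X,\chi_{-X})$
determines $X$, because the eigenvectors are the zeros of $\chi_X+\chi_{-X}$.

\begin{definition}
Let $p=(X,v)$ and $q=(X',v')$, where $v,v'\in V_i$ and $X,X'\in\fh$ are
hyperbolic, with $X=X'=0$ if $i\ge2$. With $\rho_i$ as in \eqref{eq:rho},
computed in $\gr\fn$, put
\[ \abs p=r(X)+\norm v,\qquad
\Delta_i(p,q)=\norm{\chi_X-\chi_{X'}}_\infty+\rho_i(v,v'). \]
Let $\Delta_\infty$ be the metric with values $0$ and $1$ on the nilpotent
elements of $\fe$. For all $i$ put
\[ \Delta_i^\pm(p,q)=\min_{\eps=\pm1}\,
\max\{\Delta_i(\eps p,q),\Delta_i(-\eps p,-q)\}. \]
\end{definition}

\section{Distances between one-parameter subgroups}\label{sec:dist}

Using the operator norm, define for $g\in H$
\[ \ell_0(g)=\log\max\{\norm g,\norm{g^{-1}}\},\qquad
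\ell(g)=\ell_0(g)+\abs{gE}_{H/E}. \]
From now on $d(g,h)=\ell(g^{-1}h)$. This is a left-invariant pseudometric on
$H$, and identifying points at distance zero does not affect $s$. The next
statement is proved in Appendix~\ref{app:word}.

\begin{proposition}\label{prop:word}
For $g\in G$ we have $\abs g_G+1\asymp\ell(g)+1$.
\end{proposition}

Hence we may compute $\Lin G$ and $\Proj G$ as closures in the complete space
of classes of unbounded subsets of $(H,d)$. We begin with one lemma for each
summand of $\ell$.

\begin{lemma}\label{lem:lyap}
If $X,X'$ are hyperbolic, then
$\tau^{-1}\ell_0(e^{-\tau X}e^{\tau X'})\to\norm{\chi_X-\chi_{X'}}_\infty$ as
$\tau\to\infty$. If $X$ and $X'$ commute, the limit equals $r(X-X')$.
\end{lemma}

\begin{proof}
For every $\xi\neq0$ we have
$\norm{e^{-\tau X}e^{\tau X'}}\ge\norm{e^{-\tau X}\xi}/\norm{e^{-\tau X'}\xi}$.
For $\xi$ in an eigenbasis of $X'$ we have
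$e^{-\tau X}e^{\tau X'}\xi=e^{-\tau\chi_{X'}(\xi)}e^{-\tau X}\xi$. Hence
$\tau^{-1}\log\norm{e^{-\tau X}e^{\tau X'}}$ tends to $\max(\chi_X-\chi_{X'})$.
Exchanging $X$ and $X'$ deals with the inverse matrix. In the commuting case
the product is $e^{\tau(X'-X)}$.
\end{proof}

Let $*$ be the Baker--Campbell--Hausdorff product of $\gr\fn$, and put
$\gauge x=\max_j\norm{x_j}^{1/j}$ for $x=\sum x_j$ with $x_j\in V_j$. By
homogeneity and compactness, $\gauge{x*y}\lesssim\gauge x+\gauge y$.

\begin{lemma}\label{lem:bch}
For all $v,w\in V_i$ we have $\gauge{(-v)*w}\asymp\rho_i(v,w)$.
\end{lemma}

\begin{proof}
Put $z=w-v$ and $z_k=(\ad v)^{k-1}z$. In the free Lie algebra on $v$ and $z$,
the subalgebra generated by the $z_k$ is stable under $\ad v$. It is therefore
the ideal generated by $z$, as in Lazard elimination.

The term $B_k$ of degree $k$ in $\log(e^{-v}e^{v+z})$ lies in this ideal. By
the formula for the derivative of $\exp$, its part linear in $z$ is
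$(-1)^{k-1}z_k/k!$. Thus
\[ B_k=\frac{(-1)^{k-1}}{k!}\,z_k+P_k, \]
where $P_k$ is a fixed linear combination of brackets of
$z_{k_1},\dots,z_{k_j}$ with $j\ge2$ and $k_1+\dots+k_j=k$.

Now evaluate in $\gr\fn$, where $B_k,z_k\in V_{ik}$. If
$\norm{z_k}\le\delta^k$ for all $k$, then $\norm{B_k}\lesssim\delta^k$. If
$\norm{B_k}\le\delta^k$ for all $k$, then $\norm{z_k}\lesssim\delta^k$ by
induction on $k$. These are the two required inequalities.
\end{proof}

It follows that
\begin{equation}\label{eq:quasi}
\Delta_i(p,q)\asymp\Delta_i(q,p),\qquad
\Delta_i(p,q)\lesssim\Delta_i(p,p')+\Delta_i(p',q).
\end{equation}
For $i<\infty$, $\abs p=\abs q=1$ and $\lambda\ge0$, the definition gives
\begin{equation}\label{eq:radial}
\Delta_i(p,\lambda p)=\abs{1-\lambda}^{1/i}\le\Delta_i(\lambda p,q),\qquad
\Delta_i(q,-q)\ge1,\qquad \Delta_i(p,q)\lesssim1.
\end{equation}

\begin{definition}
Call $0\ne Z\in\fh$ \emph{split} if $Z=X+Y$ with $X$ hyperbolic, $Y$ nilpotent
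and $[X,Y]=0$. Its \emph{degree} is $1$ if $X\ne0$, and
$\sup\{i:\bar Y\in\fn_i\}\in\{1,\dots,c,\infty\}$ otherwise. Its \emph{leading
term} is $(X,\bar Y+\fn_{i+1})$ if the degree is $i<\infty$, and $Y$ if the
degree is $\infty$. We call $Z$ \emph{normalized} if its leading term has
norm~$1$. Put $R^+_Z=\{e^{\tau Z}:\tau\ge0\}$ and
$R_Z=\{e^{\tau Z}:\tau\in\R\}$.
\end{definition}

\begin{lemma}\label{lem:asym}
Let $Z=X+Y$ and $Z'=X'+Y'$ be split of the same degree $i<\infty$, with leading
terms $p=(X,v)$ and $q=(X',v')$. Suppose that $\tau\to\infty$ and
$\sigma/\tau\to\lambda\in\R$ along a sequence. Then every limit point of
$\tau^{-1/i}d(e^{\sigma Z},e^{\tau Z'})$ in $[0,\infty]$ is
$\asymp\Delta_i(\lambda p,q)$.
\end{lemma}

\begin{proof}
We have $e^{-\sigma Z}e^{\tau Z'}=e^{-\sigma Y}e^{-\sigma X}e^{\tau X'}e^{\tau Y'}$.
The outer factors change $\ell_0$ by $O(\log\tau)$. If $i\ge2$, the inner
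factors are trivial. If $i=1$, replacing $\sigma$ by $\lambda\tau$ in them
changes $\ell_0$ by $o(\tau)$. So by Lemma~\ref{lem:lyap}, in both cases,
\[ \tau^{-1/i}\ell_0(e^{-\sigma Z}e^{\tau Z'})\to
\norm{\chi_{\lambda X}-\chi_{X'}}_\infty . \]

Identify $\fn$ with $\gr\fn$ as a vector space by choosing a complement of
$\fn_{j+1}$ in each $\fn_j$. Guivarc'h's estimate (\cite{Gui73}, see also
\cite[Lemma~B.6]{KLST}) and the cocompactness of $N$ give
\begin{equation}\label{eq:gui}
\abs{\exp x}_{H/E}+1\asymp\gauge x+1\qquad(x\in\fn).
\end{equation}
Let $x=\log(\exp(-\sigma\bar Y)\exp(\tau\bar Y'))$. Its
Baker--Campbell--Hausdorff term of degree $k$ is $\tau^k$ times a convergent
sequence in $\fn_{ik}$. Modulo $\fn_{ik+1}$ the limit is the corresponding term
of $(-\lambda v)*v'$. Therefore $\tau^{-j/i}x_j$ tends to the $V_j$-component
of $(-\lambda v)*v'$ for every $j$. So
$\tau^{-1/i}\gauge x\to\gauge{(-\lambda v)*v'}$, and Lemma~\ref{lem:bch}
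finishes the proof.
\end{proof}

For normalized $Z$ of degree $i$ and large $\abs\tau$ we obtain
\begin{equation}\label{eq:growth}
\ell(e^{\tau Z})\asymp\abs\tau^{1/i}\quad(i<\infty),\qquad
\ell(e^{\tau Z})=k\log\abs\tau+O(1)\quad(i=\infty).
\end{equation}
The first formula is the case $\sigma=0$ of the lemma. In the second,
$1\le k<n$ is the degree of the matrix polynomial $e^{\tau Z}$.

\begin{proposition}\label{prop:dist}
Let $Z,Z'$ be normalized, of degrees $i\le j$ and with leading terms $p,q$. If
$i=j$, then
\[ s(R_Z^+,R_{Z'}^+)\asymp\Delta_i(p,q),\qquad
s(R_Z,R_{Z'})\asymp\Delta_i^\pm(p,q). \]
If $i<j$, then both values of $s$ are $\asymp1$.
\end{proposition}

\begin{proof}
For $i=j<\infty$ the upper bounds follow from \eqref{eq:growth} and
Lemma~\ref{lem:asym} with $\sigma=\tau$, applied to $\pm Z$ and $\pm Z'$. In
the other cases they are trivial.

For the lower bounds we may assume that the value of $s$ in question is less
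than some $\alpha<\frac12$, and we have to bound $\alpha$ from below. There is
an $a\ge0$ such that for every $\tau\ge0$ some $\sigma=\sigma(\tau)$ satisfies
$d(e^{\sigma Z},e^{\tau Z'})\le\alpha\ell(e^{\sigma Z})+a$. Here $\sigma\ge0$
for semigroups and $\sigma\in\R$ for groups. The triangle inequality gives
\begin{equation}\label{eq:match}
\begin{gathered}
\tfrac23\ell(e^{\tau Z'})-a\le\ell(e^{\sigma Z})\le2\ell(e^{\tau Z'})+2a,\\
d(e^{\sigma Z},e^{\tau Z'})\le2\alpha\,\ell(e^{\tau Z'})+2a.
\end{gathered}
\end{equation}

\textit{Case $i=j<\infty$.} By \eqref{eq:growth} and \eqref{eq:match}, the
ratio $\sigma/\tau$ stays bounded as $\tau\to\infty$. Let $\eps\lambda$ be a
limit point, with $\lambda\ge0$ and $\eps=\pm1$; for semigroups take $\eps=1$.
Lemma~\ref{lem:asym} yields $\Delta_i(\lambda\eps p,q)\lesssim\alpha$. By
\eqref{eq:quasi} and \eqref{eq:radial},
\[ \Delta_i(\eps p,q)\lesssim
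\Delta_i(\eps p,\lambda\eps p)+\Delta_i(\lambda\eps p,q)
\le2\Delta_i(\lambda\eps p,q)\lesssim\alpha . \]
This settles semigroups. For groups, the same argument applied to $-Z'$ gives a
sign $\eps'$ with $\Delta_i(\eps'p,-q)\lesssim\alpha$. If $\eps'=-\eps$, then
$\Delta_i^\pm(p,q)\lesssim\alpha$. If $\eps'=\eps$, then
$1\le\Delta_i(q,-q)\lesssim\alpha$, which gives the same conclusion.

\textit{Case $i<j<\infty$.} Here $\abs\sigma^{1/i}\asymp\tau^{1/j}$ for large
$\tau$. Write $p=(X,v)$. The element $Z'$ is nilpotent and
$\bar Z'\in\fn_{i+1}$. Hence
$\ell_0(e^{-\sigma Z}e^{\tau Z'})\ge\abs\sigma r(X)-O(\log\tau)$, and the image
of $e^{-\sigma Z}e^{\tau Z'}$ in $N$ has a logarithm with $V_i$-component
$-\sigma v$. Since $\abs p=1$, it follows from \eqref{eq:gui} that
$d(e^{\sigma Z},e^{\tau Z'})\gtrsim\abs\sigma^{1/i}\asymp\tau^{1/j}$ for large
$\tau$. By \eqref{eq:match}, $\alpha\gtrsim1$.

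\textit{Case $i<j=\infty$.} After increasing $a$ we may take $\sigma$ to be an
integer. As $\tau$ runs through the integers in $[M,2M]$, only
$O((\log M)^i)$ values of $\sigma$ occur. For large $M$ one of them is
therefore shared by two parameters $\tau,\tau'$ with $\tau-\tau'\ge\sqrt M$.
With $k$ as in \eqref{eq:growth} for $Z'$, we get
\[ \tfrac k2\log M-O(1)\le d(e^{\tau'Z'},e^{\tau Z'})\le4\alpha k\log M+O(1). \]
Thus $\alpha\ge\frac18$.

\textit{Case $i=j=\infty$.} We may assume that $Z'\ne Z$, and for groups also
that $Z'\neq-Z$. Put $h=e^{-\tau Z'}e^{\sigma Z}$. If $[Z,Z']\ne0$, then
$hZh^{-1}=e^{-\tau\ad Z'}Z$ is a non-constant polynomial in $\tau$, so
$\tau=O(\norm h\,\norm{h^{-1}})$. If $[Z,Z']=0$, then $h$ is unipotent and
$\sigma Z-\tau Z'=\log h$ is a fixed polynomial of degree less than $n$ in $h$.
Then $\tau=O(\norm{\sigma Z-\tau Z'})=O(\norm h^n)$. In either case
\[ \log\tau-O(1)\le n\,\ell(h)\le2\alpha n^2\log\tau+O(1), \]
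and $\alpha\ge1/(2n^2)$.
\end{proof}

\section{Boundaries of Lie groups and polycyclic groups}\label{sec:main}

Every $p\in\Sigma_i$ is the leading term of a normalized $Z$ of degree $i$.
This is clear for $i>1$. For $(X,v)\in\Sigma_1$ the map $\ad X$ is
diagonalizable on $\fu$ and zero on $V_1$, so $v$ has a lift $Y\in\fu$
commuting with $X$. By Proposition~\ref{prop:dist} the classes of $R_Z^+$ and
$R_Z$ depend only on $p$. We denote them by $p^+$ and $p^\pm$.

\begin{theorem}\label{thm:main}
Every connected Lie group and every virtually polycyclic group admits a
quasi-isometry to a standard group which induces bi-Lipschitz homeomorphisms of
the linear and of the projective boundaries.

If $G$ is standard and
$\Sigma=\Sigma_1\uplus\dots\uplus\Sigma_c\uplus\Sigma_\infty$, then
\[ \Lin G=\{p^+:p\in\Sigma\},\qquad \Proj G=\{p^\pm:p\in\Sigma\}. \]
For $p,q\in\Sigma_i$ we have
\[ s(p^+,q^+)\asymp\Delta_i(p,q),\qquad s(p^\pm,q^\pm)\asymp\Delta_i^\pm(p,q), \]
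and for $p,q$ in different sets $\Sigma_i$ both values of $s$ are $\asymp1$.
\end{theorem}

In particular, for $2\le i\le c$ the images of $\Sigma_i$ are homeomorphic to
$\S^{\nu(i)-1}$ and $\P^{\nu(i)-1}$. The images $\Lin_\infty$ and
$\Proj_\infty$ of $\Sigma_\infty$ are uniformly discrete. The image $\Lin_1$ of
$\Sigma_1$ is the set of pairs $(\chi_X,v)$ with $(X,v)\in\Sigma_1$, and
$\Proj_1=\Sigma_1/\{\pm1\}$ as a set.

We prove the statements on standard groups here. The first assertion is deduced
from them in Appendix~\ref{app:reduce}. The estimates are those of
Proposition~\ref{prop:dist}, so the following three lemmas suffice.

\begin{lemma}\label{lem:into}
If $g\in G$ and $\gen g$ is unbounded, then the classes of $\genp g$ and
$\gen g$ are $p^+$ and $p^\pm$ for some $p\in\Sigma$.
\end{lemma}

\begin{proof}
The element $Z=X_g+Y_g$ is split, and $d(e^{mZ},g^m)=\ell(g_e^m)$ is bounded.
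So it suffices to show that the normalized leading term of $Z$ lies in
$\Sigma$. In the discrete case the semisimple and unipotent parts of $g$ are
rational. Hence $Y_g$ is rational and $X_g\in\Adm$.

It remains to check the last condition defining $\Sigma_1$. Put
$v_g=\bar Y_g+\fn_2$. As $g$ commutes with $Y_g$, it lies in $G_{v_g}$. Hence
$\pi(X_g)+\pi(v_g)=\pi(g)\in W_{v_g}$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $p\in\Sigma$, then $p^+\in\Lin G$ and $p^\pm\in\Proj G$.
\end{lemma}

\begin{proof}
A subgroup of a finite-dimensional real vector space is at finite Hausdorff
distance from its span. So the directions of its elements are dense among the
directions of the span.

If $p=Y\in\Sigma_\infty$, then $Y\in\fu_e+\fs\subseteq[\fh,\fh]$, and
$e^{\lambda Y}\in G$ for some $\lambda>0$. If $2\le i\le c$, the $i$-th term
$\gamma_i(U)\subseteq[H,H]$ of the descending central series maps onto $V_i$,
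and $G\cap\gamma_i(U)$ is cocompact in it. Its image therefore spans $V_i$.
The claim follows because $\rho_i$ is continuous and vanishes on the diagonal.

Now let $p=(X,v)\in\Sigma_1$. Choose $L$, rational in the discrete case, so
that $X\in\fl$. Let $\ft=(\ft\cap\fs)\oplus\fa$ be a maximal abelian subspace
of hyperbolic elements of $\fl$ containing $X$. In the Lie case put
$L_v=K_v\exp\ft$, where $K_v$ is the stabilizer of $v$ in $K$. In the discrete
case, where $S=1$ and $L$ is abelian, let $L_v$ be the projection of $G_v$ to
$L$.

Let $U_v$ be the centralizer of $L_v$ in $U$. In the discrete case it is a
$\Q$-group, since $L_v$ consists of rational matrices. As $L_v$ acts completely
reducibly on $\fu$, the group $U_v$ maps onto the space $V'\ni v$ of
$L_v$-fixed vectors in $V_1$. On $M=L_v\times U_v$ the map
\[ \theta\colon M\to\ft\oplus V',\qquad g\mapsto(X_g,v_g), \]
is a homomorphism: it sends $\kappa e^Tu$, with $\kappa\in K$, $T\in\ft$ and
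$u\in U_v$, to $T$ and the class of $u$.

Let $\Lambda$ be the span of $\theta(G\cap M)$. By Lemma~\ref{lem:lyap},
convergence in $\ft\oplus V'$ implies convergence for $\Delta_1$ and for
$\Delta_1^\pm$. So it suffices to show $(X,v)\in\Lambda$. Write
$\pi(T,w)=\pi(T)+\pi(w)$. Since $\pi(X,v)\in W_v$, this follows from two
claims.

\textit{The space $\Lambda$ contains the kernel of $\pi$ on $\ft\oplus V'$.}
This kernel is the sum of $\ft\cap\fs$ and the image of $U_v\cap[H,H]$. We have
$\exp(\ft\cap\fs)\subseteq G$, and $G$ meets $U_v\cap[H,H]$ in a cocompact
subgroup. This proves the claim.

\textit{The space $\pi(\Lambda)$ contains $W_v$.} Let $g=ul\in G_v$, with
$u\in U$ and $l\in L$. The space $\fu$ is the sum of $[\fl,\fu]$ and its
$L$-fixed vectors. So there is a $u'\in U$ which centralizes $L$ and is
congruent to $u$ modulo $[H,H]$. In the discrete case $u'$ can be chosen
rational.

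In the Lie case write $l=l_Sl'$ with $l_S\in S$ and $l'\in K_vA$. Then $u'l'$
lies in $M$ and in $g[H,H]\subseteq G$, and $\pi(u'l')=\pi(g)$.

In the discrete case $h=u'l\in M$ is rational. It differs from $g$ by an
element of the unipotent radical, so it has the same characteristic polynomial.
This polynomial is integral with constant term $\pm1$. Hence $h$ preserves the
lattice $\sum_{0\le k<n}h^k\Z^n$. It permutes the finitely many sublattices of
any given index, so $h^m\in\GL_n(\Z)$ for some $m\ge1$. Now
$h^mg^{-m}\in[H,H]\cap\GL_n(\Z)\subseteq G$. Thus $h^m\in G\cap M$, and
$\pi(h^m)=m\pi(g)$.
\end{proof}

\begin{lemma}\label{lem:closed}
The sets $\{p^+:p\in\Sigma\}$ and $\{p^\pm:p\in\Sigma\}$ are closed.
\end{lemma}

\begin{proof}
The pieces are at positive distance from each other, and for $i>1$ they are
compact or uniformly discrete. So let $p_m=(X_m,v_m)\in\Sigma_1$, and suppose
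that $(p_m^+)$ is a Cauchy sequence. By \eqref{eq:conj} we can write
$X_m=\Ad(x_m)T_m$ with $x_m\in J$ and $T_m\in\ft_0$. Since $r$ is a norm on
$\ft_0$, we may assume that $T_m\to T$ and $v_m\to v$.

Put $X_m'=\Ad(x_m)T\in\Adm$. By Lemma~\ref{lem:lyap},
$\norm{\chi_{X_m}-\chi_{X_m'}}_\infty=r(T_m-T)\to0$. So the functions
$\chi_{X_m'}$ form a Cauchy sequence for the supremum norm. Their values lie in
one finite set, hence the sequence is eventually constant. Let $X=X'_{m_0}$ for
a large $m_0$, and let $p=(X,v)$. Then $\abs p=1$ and $\Delta_1(p_m,p)\to0$.

We show that $p\in\Sigma_1$. For large $m$ the vector $v_m$ has a unique
nearest point $v_m'$ on the compact submanifold $Hv=Kv$ of $V_1$. Since $H$
acts by isometries, $G_{v_m}\subseteq G_{v_m'}$. In the Lie case $G$ is normal
in $H$, so $G_{v_m'}$ is conjugate to $G_v$ in $H$. In the discrete case $K$ is
abelian, so $G_{v_m'}=G_v$. In both cases $W_{v_m}\subseteq W_v$. As $\pi$ is
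invariant under conjugation,
\[ \pi(X)+\pi(v)=\lim_{m\to\infty}\bigl(\pi(X_m)+\pi(v_m)\bigr)\in W_v . \]

Finally suppose that $(p_m^\pm)$ is a Cauchy sequence. Pass to a subsequence
with $t(p_m^\pm,p_{m+1}^\pm)\le2^{-m}$. By Proposition~\ref{prop:dist} we can
change the signs of the $p_m$ successively so that consecutive distances in
both $(p_m^+)$ and $((-p_m)^+)$ are $\lesssim2^{-m}$. In the argument above,
both $\chi_{X'_m}$ and $\chi_{-X'_m}$ are then eventually constant. Hence
$\Delta_1^\pm(p_m,p)\to0$.
\end{proof}

\begin{example}
If $G=H$, then $G_v\supseteq UA$ and $W_v=W$ for all $v$. So $\Lin_1$ is the
join of $\S^{\nu(1)-1}$ with the space $\{\chi_X:X\in\Adm,\ r(X)=1\}$. If $G$
is moreover semisimple, then $N$ is trivial. The linear boundary is then the
Tits building, realized as a space of filtrations, together with one isolated
point for each ray of nilpotent elements in $\fg$.
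\end{example}

\begin{example}
Let $G=\C^2\rtimes\R$ be the Mautner group, where $x\in\R$ acts by
$(e^{ix},e^{i\beta x})$ with $\beta$ irrational. Realize it as a simply
transitive group of Euclidean motions of $\C^2\times\R$. Then $\fe=0$, $c=1$,
$V_1=\C^2\times\R$ and $W=\R$. For $v=(z_1,z_2,x)$ we have $W_v=0$ exactly if
$z_1z_2\ne0$. Hence
\[ \Lin G=\{(z_1,z_2,x)\in\S^4:\ z_1z_2x=0\}. \]
So even for polynomial growth the boundary need not be a disjoint union of
manifolds.
\end{example}

\section{The angle metric of nilpotent groups}\label{sec:nil}

Let $G$ be nilpotent, and either a connected Lie group or finitely generated.
After dividing by its maximal compact subgroup we can represent it by unipotent
matrices, integral in the second case. After an enlargement of finite index it
is standard. Then $\fe=0$, $H=N$, and $W_v=W=V_1$ for all $v$. So
$\Sigma_\infty$ is empty and $\Sigma_1$ is the unit sphere of $V_1$.
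Theorem~\ref{thm:main} gives the following sharp form of
\cite[Theorem~6.1]{KLST}.

\begin{corollary}\label{cor:nil}
Up to bi-Lipschitz equivalence, $\Lin G$ is the disjoint union of the unit
spheres of $V_1,\dots,V_c$, with $t(v,w)\asymp\rho_i(v,w)^{1/2}$ on the $i$-th
sphere. The space $\Proj G$ is the disjoint union of the corresponding
projective spaces, with $t\asymp\min_\pm\rho_i(\pm v,w)^{1/2}$.
\end{corollary}

The estimates in \cite[Lemmas~B.8 and~B.11]{KLST} amount to
$\norm{v-w}^{1/i}\lesssim s\lesssim\norm{v-w}^{1/c}$. Neither side gives the
order of $s$ in general. For the Heisenberg group with $V_1=\C^k$ and
symplectic form $\omega$, we find
$s\asymp\norm{v-w}+\abs{\omega(v,w)}^{1/2}$ on $\S^{2k-1}$.

\begin{theorem}\label{thm:order}
There are finitely generated, torsion-free, nilpotent groups of class two with
$(\nu(1),\nu(2))=(8,7)$ and $(7,8)$, respectively, whose linear boundaries are
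bi-Lipschitz equivalent, as are their projective boundaries.
\end{theorem}

\begin{proof}
Consider a Lie algebra $V_1\oplus V_2$ of class two in which $[v,w]\ne0$ for
all linearly independent $v,w\in V_1$. By compactness of the Grassmannian of
planes, $\norm{[v,w]}\asymp\norm{v\wedge w}$. For unit vectors at an angle of
at most $90^\circ$ we have $\norm{v\wedge w}\asymp\norm{v-w}$, and for all
other unit vectors $\norm{v-w}\asymp1$. So $\rho_1(v,w)\asymp\norm{v-w}^{1/2}$
on the first sphere. On the second sphere $\rho_2(v,w)=\norm{v-w}^{1/2}$. Thus
$t\asymp\norm{v-w}^{1/4}$ on both.

Let $\mathbb O$ denote the octonions. For the first group take
\[ V_1=\mathbb O,\qquad V_2=\operatorname{Im}\mathbb O,\qquad
[v,w]=\operatorname{Im}(\bar vw). \]
If $v\ne0$ and $\bar vw$ is real, then $\norm v^2w=v(\bar vw)\in\R v$. So the
condition above holds. For the second group take
\[ V_1=\operatorname{Im}\mathbb O,\qquad
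V_2=\operatorname{Im}\mathbb O\oplus\R,\qquad
[v,w]=\bigl(\operatorname{Im}(\bar vw),\omega(v,w)\bigr). \]
Here $\omega$ is a rational alternating form outside the span of the seven
coordinates of $\operatorname{Im}(\bar vw)$. It exists because the alternating
forms on $\R^7$ form a space of dimension $21$. The condition holds again.

In both algebras the brackets span $V_2$ and the structure constants are
rational. So the two simply connected groups contain lattices
\cite[Theorem~2.12]{Rag}. By Corollary~\ref{cor:nil}, both lattices have the
boundaries $\S^7\uplus\S^6$ and $\P^7\uplus\P^6$, with the fourth root of the
round metric on each component.
\end{proof}

\begin{remark}
These groups have growth degrees $22$ and $23$. So the bi-Lipschitz type of the
boundaries does not even determine the degree of growth.
\end{remark}

\section{Growth and quasi-isometries}\label{sec:qi}

\begin{corollary}\label{cor:compact}
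Let $G$ be a connected Lie group or a virtually polycyclic group. Then each of
$\Lin G$ and $\Proj G$ is compact if and only if $G$ has polynomial growth.
\end{corollary}

\begin{proof}
We may assume that $G$ is standard. It is cocompact in the connected group
$G_0\supseteq[H,H]$ of Appendix~\ref{app:word}. By the theorem of Guivarc'h and
Jenkins \cite{Gui73,Jen}, a connected Lie group has polynomial growth if and
only if all eigenvalues in its adjoint representation have modulus one.

Suppose that $G$ has polynomial growth. Then $S=1$, and $\fu_e=0$ by
Lemma~\ref{lem:contract}. So $\fe=\fa$, the set $\Sigma_\infty$ is empty, and
$\Sigma_1$ is a bounded subset of $\fa\oplus V_1$. Both boundaries are totally
bounded and complete.

Otherwise some $\Ad(g)$ with $g\in G$ has an eigenvalue of modulus different
from one. In the Lie case this is the criterion for $G$. In the discrete case
it follows from the criterion for $G_0$: by Lie's theorem the logarithms of
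the moduli are continuous homomorphisms $G_0\to\R$, and $G$ is cocompact.

Thus $X_g$ is not central in $\fh$. As $G$ is Zariski dense in the connected
group $\mathbf H$, the orbit $\Ad(G)X_g$ is infinite. Distinct $X$ in this
orbit have distinct pairs $(\chi_X,\chi_{-X})$, and all these functions take
values in one finite set. The norm of the leading term is invariant under
conjugation. By Theorem~\ref{thm:main}, the conjugates of $g$ and $g^{-1}$
therefore provide an infinite, uniformly discrete subset of each boundary.
\end{proof}

By Corollary~\ref{cor:nil} the boundaries of a nilpotent group depend only on
$\gr\fn$. Quasi-isometric nilpotent groups have isomorphic graded Lie algebras
by Pansu's theorem \cite{Pansu}, so their boundaries are bi-Lipschitz
equivalent. For polycyclic groups even the topology can change. We use a group
defined by a Salem number; such groups occur in Conner's work on translation
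numbers \cite{Conner}.

\begin{theorem}\label{thm:qi}
There are quasi-isometric polycyclic groups $\Gamma_1$ and $\Gamma_2$ such that
neither their linear nor their projective boundaries are homeomorphic.
\end{theorem}

\begin{proof}
Let $B\in\GL_4(\Z)$ be the companion matrix of $x^4-x^3-x^2-x+1$. Its
eigenvalues are $\mu^{\pm1}$ and $\zeta^{\pm1}$, where
\[ \mu+\mu^{-1}=\tfrac12(1+\sqrt{13}),\qquad
\zeta+\zeta^{-1}=\tfrac12(1-\sqrt{13}). \]
We may take $\mu>1$, and $\abs\zeta=1$. The number $\zeta$ is not a root of
unity, since $\zeta+\zeta^{-1}$ has a Galois conjugate greater than $2$. Put
\[ \Gamma_1=\Z^4\rtimes_B\Z,\qquad
\Gamma_2=(\Z^2\rtimes_{B'}\Z)\times\Z^2,\qquad
B'=\begin{pmatrix}2&1\\1&1\end{pmatrix}. \]
Both are cocompact lattices in
$\mathrm{Sol}\times(\R^2\rtimes\mathrm{SO}(2))$, so they are quasi-isometric.
The group $\Gamma_2$ retracts onto $\Z^3$. Hence $\Lin\Gamma_2$ contains $\S^2$
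and $\Proj\Gamma_2$ contains $\P^2$.

The numbers $\mu$ and $\zeta$ are multiplicatively independent. So $\Gamma_1$
is standard in its affine representation, with
$H=\R^4\rtimes(\mathrm{SO}(2)\times A)$ and $\dim A=1$. We have $c=1$ and
$W=\fa$, and $V_1$ is the plane on which $B$ is an irrational rotation.

Let $(X,v)\in\Sigma_1$. If $v\ne0$, its stabilizer is $\Z^4$, so $W_v=0$. This
forces $X=0$, because $X$ is conjugate to $\pi(X)\in\fa$. If $v=0$, then
$\chi_X$ and $\chi_{-X}$ take values in $\{0,\pm1\}$. By
Theorem~\ref{thm:main}, each of $\Lin\Gamma_1$ and $\Proj\Gamma_1$ consists of
one circle and isolated points.
\end{proof}

\appendix

\section{Word metrics of linear groups}\label{app:word}

We prove Proposition~\ref{prop:word}. Closely related estimates are in
\cite{Osin} and \cite[Section~5]{Cor}. Let $G$ be standard, recall that $W_0$
is the span of $\pi(G)$, and put $G_0=\pi^{-1}(W_0)$. This is a closed,
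connected, normal subgroup of $H$.

The group $\pi(G)$ is cobounded in $W_0$, and $G\cap[H,H]$ is cocompact in
$\ker\pi=[H,H]K$. So $G$ is cocompact in $G_0$, and the inclusion is a
quasi-isometry \cite[Corollary~A.6]{KLST}. In this appendix $\abs{\,\cdot\,}$
denotes word length in $G_0$.

Call $Y\in\fu$ \emph{contracted} if $\Ad(g)^mY\to0$ for some $g\in G_0$. Let
$\fx$ be the subalgebra generated by the contracted elements. It is an ideal
of $\fh$ because $G_0$ is normal. It lies in $[\fh,\fh]\subseteq\fg_0$ because
$H$ acts trivially on $\fh/[\fh,\fh]$.

\begin{lemma}\label{lem:contract}
We have $\fu_e\subseteq\fx$.
\end{lemma}

\begin{proof}
All eigenvalues of elements of $G_0$ on $\fu/\fx$ have modulus one. The algebra
$\fs\subseteq\fg_0$ is spanned by hyperbolic elements, so it acts trivially on
$\fu/\fx$.

Consider a composition factor of the $H$-module $\fu/\fx$. On it $U$ acts
trivially and $A$ acts by positive scalars. The determinant on this factor is a
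regular function which equals $1$ on the connected, Zariski dense group $G_0$.
So it equals $1$ on $H$, and the scalars are $1$. Since $A$ acts
diagonalizably, it acts trivially on $\fu/\fx$. Thus
$[\fs+\fa,\fu]\subseteq\fx$.
\end{proof}

\begin{lemma}\label{lem:E0}
For $y$ in the normal subgroup $E_0=U_eS$ we have $\abs y\lesssim\ell_0(y)+1$.
\end{lemma}

\begin{proof}
If $g$ contracts $Y$, it does so exponentially fast. From
$e^{\sigma Y}=g^{-m}\exp(\sigma\Ad(g)^mY)g^m$ we then get
$\abs{e^{\sigma Y}}=O(\log(2+\abs\sigma))$.

Choose finitely many contracted elements $Y_j$ generating $\fx$, and put
$Q=\exp\fx$. An element $u\in\gamma_k(Q)$ is congruent modulo
$\gamma_{k+1}(Q)$ to a product of boundedly many iterated commutators
$[e^{\sigma Y_{j_1}},e^{Y_{j_2}},\dots,e^{Y_{j_k}}]$, with parameters $\sigma$
linear in $\log u$. The remainder in $\gamma_{k+1}(Q)$ depends polynomially on
$u$. Descending induction on $k$ gives $\abs u\lesssim\ell_0(u)+1$ on $Q$, and
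hence on $U_e$.

Now write $y=ul$ with $u\in U_e$ and $l\in S$. The Levi projection is regular,
so $\ell_0(l)$ and $\ell_0(u)$ are $\lesssim\ell_0(y)+1$. The Cartan
decomposition of the linear semisimple group $S$ gives
$\abs l\lesssim\ell_0(l)+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:word}]
The function $\ell$ is subadditive and bounded on compact sets, so
$\ell(g)\lesssim\abs g$. We prove the converse for $g\in G_0$.

The projection $H\to\fu/[\fh,\fu]$ is regular and onto, and $G$ is Zariski
dense. Hence $W_0+\fa=W$. Choose a complement $\fa_1\subseteq\fa$ of $W_0$.
Since $A$ is central modulo $E_0$,
\[ G_0/E_0\times\exp\fa_1\cong H/E_0\cong H/E\times A. \]
In particular, $G_0/E_0$ is undistorted in $H/E\times A$.

Let $l$ be the Levi component of $g$. On each weight space of $A$ in $\R^n$ the
group $SK$ has determinant one. So the $A$-component of $l$ acts there as a
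root of the determinant of $l$, and its length in $A$ is
$\lesssim\ell_0(l)+1\lesssim\ell_0(g)+1$. Therefore
$\abs{gE_0}_{G_0/E_0}\lesssim\ell(g)+1$.

Lifting a shortest word gives $g=hy$ with $\abs h\lesssim\ell(g)+1$ and
$y\in E_0$. Then $\ell_0(y)\le\ell_0(h)+\ell_0(g)\lesssim\ell(g)+1$, and
Lemma~\ref{lem:E0} yields $\abs g\lesssim\ell(g)+1$.
\end{proof}

\section{Passing to a linear group}\label{app:reduce}

It remains to prove the first assertion of Theorem~\ref{thm:main}.

\begin{proof}[Proof for virtually polycyclic groups]
Polycyclic groups embed in $\GL_n(\Z)$ by the Auslander--Swan theorem
\cite[Chapter~5]{Segal}. After passing to a subgroup of finite index we may
assume that $\mathbf H$ is connected and solvable and that
$G\subseteq H\cap\GL_n(\Z)$. The group $[G,G]$ is Zariski dense in the
unipotent group $[H,H]$, hence cocompact in it \cite[Theorem~2.1]{Rag}. So $G$
has finite index in $G\cdot([H,H]\cap\GL_n(\Z))$, which is standard.
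\end{proof}

A connected Lie group need not be linear, even modulo a compact normal
subgroup. We use two known results to deal with this.

\begin{itemize}
\item Let $M$ be a simply connected semisimple Lie group. There is a continuous
map $\varphi\colon M\to\R^b$ such that $\varphi(x^m)=m\varphi(x)$ for $m\in\Z$,
the defect $\varphi(xy)-\varphi(x)-\varphi(y)$ is bounded, and the center of
$M$ is mapped onto a lattice with finite kernel. Its coordinates are the
Guichardet--Wigner quasimorphisms of the simple factors with infinite center,
see \cite{GW} and \cite[Section~2]{BH}. Like every homogeneous quasimorphism,
$\varphi$ is invariant under conjugation and additive on commuting elements.
\item A connected Lie group has a faithful linear representation if a
semisimple Levi subgroup has one and the commutator subgroup of the radical is
closed and simply connected. This is Mal'tsev's criterion
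\cite[Chapter~XVIII]{Hoch}.
\end{itemize}

\begin{proof}[Proof for connected Lie groups]
Write $G=\tilde G/D$, where $\tilde G=R\rtimes M$ is a Levi decomposition of
the universal cover and $D$ is discrete and central. Regard $\varphi$ as a
function on $\tilde G$. The linear semisimple group $\Ad_{\tilde G}(M)$ has
finite center. So the center of $M$ has a torsion-free subgroup $F$ of finite
index which is central in $\tilde G$. The map $\varphi$ sends $F$
isomorphically onto a lattice. Define
\[ \tilde f\colon\tilde G\to G_1=\tilde G/F\times\R^b,\qquad
x\mapsto(xF,\varphi(x)). \]
This map is continuous and preserves powers. For central $z$ the element
$\tilde f(z)$ is central, and $\tilde f(xz)=\tilde f(x)\tilde f(z)$. For a
suitable compact set $\Omega\subseteq\R^b$ we have
\begin{equation}\label{eq:defect}
\tilde f(x)^{-1}\tilde f(y)\in\tilde f(x^{-1}y)\Omega,\qquad
G_1=\tilde f(\tilde G)\Omega .
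\end{equation}
Moreover $\tilde f$ is proper. Indeed, if $\tilde f(x)$ stays bounded, then
$x=yz$ with $y$ bounded and $z\in F$, and $\varphi(z)=\varphi(x)-\varphi(y)$ is
bounded. In particular, $\tilde f(D)$ is a discrete central subgroup of $G_1$.

Let $G^*$ be the quotient of $G_1/\tilde f(D)$ by its maximal compact normal
subgroup. Then $\tilde f$ induces a proper continuous map $f\colon G\to G^*$
which preserves powers. It satisfies \eqref{eq:defect}, with $\Omega$ replaced
by its compact central image. So $f$ is a coarse equivalence of word metrics,
and hence a quasi-isometry. It induces bi-Lipschitz embeddings
$\Lin G\to\Lin G^*$ and $\Proj G\to\Proj G^*$, whose images are closed by
completeness.

\textit{The group $G^*$ is isomorphic to a standard group.} It has no
non-trivial compact normal subgroup. So its nilradical is simply connected. The
commutator subgroup of its radical is an analytic subgroup of the nilradical,
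hence closed and simply connected. A Levi subgroup of $G^*$ is a quotient of
$M/F$ and has finite center. The kernel of its adjoint action on $\fg^*$ is
thus finite and central in $G^*$, hence trivial. By Mal'tsev's criterion $G^*$
has a faithful representation. In it $[G^*,G^*]$ is closed, being the identity
component of the real points of an algebraic group. Adding a closed embedding
of the abelian group $G^*/[G^*,G^*]$ makes the whole image closed.

\textit{The embeddings are onto.} Let $y\in G^*$ generate an unbounded
subgroup. We show that the classes of $\genp y$ and $\gen y$ lie in the images.

Suppose first that $X_y+Y_y$ has degree $1$. By \eqref{eq:growth} there is an
$\eps>0$ with $\abs{y^m}_{G^*}\ge\eps\abs m$ for all $m$. Write
$y^k=f(g_k)\omega_k$ with $\omega_k\in\Omega$. Then
$f(g_k^m)=y^{km}\omega_k^{-m}$ is within word distance $C\abs m$ of $y^{km}$,
where $C$ does not depend on $k$. The sets $\genp{y^k}$ and $\genp y$ are at
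finite Hausdorff distance. So, for the word metric and large $k$,
\[ s\bigl(f(\genp{g_k}),\genp y\bigr)\le\frac C{\eps k-C}\longrightarrow0. \]
The same holds for the cyclic groups.

In all other degrees the two classes are also represented by $e^Y$ for a
nilpotent matrix $Y\in[\fg^*,\fg^*]$, by Lemma~\ref{lem:into} and the beginning
of the proof of Lemma~\ref{lem:dense}. The differential
$\fg\oplus\R^b\to\fg^*$ of the quotient map is onto, so the image of $\fg$
contains $[\fg^*,\fg^*]$. Lift $Y$ to $Y_1+Y_2\in\fg$, with $Y_1$ in the
radical and $Y_2$ in the sum $\fm'$ of those simple ideals of $\fm$ which are
not mapped to zero.

The algebra $\fm'$ maps isomorphically onto the semisimple quotient of $\fg^*$,
and $\ad Y$ is nilpotent. So $Y_2$ is a nilpotent element of $\fm$. By the
Jacobson--Morozov theorem it is conjugate to $2Y_2$. Hence
$\varphi(\exp Y_2)=2\varphi(\exp Y_2)$, and
\[ \varphi(\exp(Y_1+Y_2))=\varphi(\exp Y_2)=0. \]
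Therefore $e^Y=f(\exp(Y_1+Y_2))$ lies in the image of $f$.
\end{proof}

\end{document}
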